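\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\langle 1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

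\title{Real and quaternionic algebraic cycles on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawson, Lima-Filho and Michelsohn determined the homotopy type of the groups of algebraic cycles fixed by the quaternionic involution of a complex projective space. We solve the same problem, equivariantly and in every codimension, for every real form of every flag variety. The answer is an explicit product which can be read off from the Satake diagram. The homotopy ring of the real cycles embeds in equivariant cohomology, and its image is cut out by Milnor operations. Both results rest on a decomposition of the integral Chow motive of a real flag variety into Rost motives. An example shows that the embedding fails for real forms of general cellular varieties.
\end{abstract}

\maketitle

\section{Introduction}

A complex projective space has at most two real forms. One is given by complex conjugation and the other by a quaternionic structure. Lawson, Lima-Filho and Michelsohn determined the homotopy type of the groups of invariant algebraic cycles for the first in \cite{LLM1} and for the second in \cite[Theorem 2.3]{LLM2}. The full equivariant homotopy types were found by dos Santos \cite{dS} and by dos Santos and Lima-Filho \cite{dSL1}. In both cases the algebraic cycles turn out to be described by Bredon cohomology.

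Here we replace projective space by an arbitrary flag variety with an arbitrary real structure. This includes the quaternionic Grassmannians, all real quadrics, and the flag varieties of the compact exceptional groups. Our main result (Theorem \ref{main}) gives the equivariant homotopy type of the cycle groups in every codimension, together with the homotopy types of the real cycles and of the reduced real cycles. Projective space does not show the general pattern. A new family of factors appears for each power of $2$, and it contains equivariant Eilenberg--MacLane spaces whose indexing representations are governed by the $2$-adic valuation of factorials.

Our second result (Theorem \ref{ring}) determines the ring structure. The homotopy groups of the real cycles inject into equivariant cohomology, and a class comes from the $k$th homotopy group exactly when all products of $k+1$ Milnor operations kill it mod $2$. For $k=0$ this describes the Chow ring. Obstructions of this kind go back to Atiyah and Hirzebruch and were studied over $\R$ in \cite{BW,Be}. The point is that on a flag variety there are no others.

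Algebraic suspension is not available in this generality, and we use motives in its place. We show that the integral Chow motive of every real flag variety is a sum of twisted Rost motives, with explicit multiplicities (Theorem \ref{motive}). Such decompositions were known for quadrics \cite{Ro} and, mod $2$, for various exceptional varieties \cite{PSZ,Ma,Se,GHZ}. Our proof uses Karpenko's theory of upper motives \cite{K1,K2}, Semenov's theorem on $E_8$ \cite{Se}, and a count of Tate summands in the manner of \cite{DQ}. The mod $2$ motivic cohomology of real Rost motives and quadrics is due to Yagita \cite{Ya}, following \cite{OVV}. Together with \cite{HV1} it already yields the mod $2$ homotopy groups of real cycles on quadrics, whose Bredon cohomology is computed in \cite{dSL2}. We rederive Yagita's calculation in the form we need.

One would like the second result to hold for every real form of a cellular variety. After some examples, we close by showing that it does not (Theorem \ref{counter}).

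\section{Spaces of cycles on real flag varieties}

Let $G=\{1,\sigma\}$ be the Galois group of $\C/\R$, and write $\Z_2$ for the integers mod $2$. For a projective real variety $X$, let $\cZ^q(X)$ be the topological group of codimension-$q$ cycles on $X_\C$. The \emph{real cycles} and the \emph{reduced real cycles} are
\[
\cZ^q_\R(X)=\cZ^q(X)^G\qquad\text{and}\qquad
\widetilde\cZ^q_\R(X)=\cZ^q_\R(X)/(1+\sigma)\cZ^q(X).
\]
When $X(\C)=\PP_\C(\HH^m)$ with its quaternionic involution, these are the quaternionic cycle groups of \cite{LLM2}.

A \emph{real flag variety} is a real variety $X$ whose complexification is the quotient of a semisimple group by a parabolic subgroup. It is then homogeneous under a real semisimple group $H$. Let $\Delta$ be the set of simple roots of $H$, numbered as in Bourbaki, let $W$ be the Weyl group, and let $*$ be the Galois action on $\Delta$ and $W$ \cite{Ti}. The variety $X$ corresponds to a $*$-stable set $\Theta\subset\Delta$, and its Schubert cells over $\C$ correspond to the cosets $w\in W/W_\Theta$. Let $\ell(w)$ be the dimension of the cell, that is, the least length in the coset.

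The \emph{black} vertices of the Satake diagram are the simple roots of the anisotropic kernel of $H$. Each connected component of the black subdiagram belongs to a compact simple group.

\begin{definition}\label{nu}
Let $v(i,m)$ be the largest $v$ such that $2^v$ divides an integer in $[i,m-i]$. To each black vertex $\alpha$ we assign a number $\nu(\alpha)$, according to the compact group of its component:
\[
\begin{array}{l|l}
SU(m) & \nu(\alpha_i)=\nu(\alpha_{m-i})=2+v(i,m)\ \text{ for } i\le m/2\\
Sp(m),\ m\ge2 & \nu(\alpha_{2i})=3+v(i,m),\quad \nu(\alpha_{2i-1})=2\\
Spin(m),\ m\ge7 & \nu(\alpha_i)=1+v(i,m)\ \text{ for } i<m/2,\quad
 \nu(\alpha_{m/2})=\nu(\alpha_{m/2-1})\\
G_2,\ F_4 & (3,3),\quad (3,3,3,5)\\
E_6,\ E_7 & (5,5,3,3,3,5),\quad (5,2,5,5,2,5,2)\\
E_8 & (5,5,5,5,5,5,5,5)
\end{array}
\]
Put $T_0(t)=\sum t^{\ell(w)}$, summed over all $w\in W/W_\Theta$. For $1\le n\le\infty$, let $T_n(t)$ be the same sum taken over the cosets fixed by $*$ and by the reflections in all black $\alpha$ with $\nu(\alpha)\le n$. Set $d_n=2^{n-1}-1$ and $d_\infty=\infty$, and define $a_n(t)=\sum_i a_{n,i}t^i$ by
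\begin{equation}\label{mult}
a_n(t)=\frac{T_{n-1}(t)-T_n(t)}{1+t^{d_n}}\quad(1\le n<\infty),\qquad a_\infty(t)=T_\infty(t).
\end{equation}
\end{definition}

We shall see that the $a_{n,i}$ are nonnegative integers, almost all zero. They are the multiplicities of the following spaces. Let $\R^{a,b}$ be the sum of $a$ trivial and $b$ sign representations, $S^{a,b}$ its one-point compactification, and $K(\uZ,\R^{a,b})$ the equivariant Eilenberg--MacLane space. Let $\Z(r)$ denote $\Z$ with $\sigma$ acting by $(-1)^r$.

\begin{definition}\label{E}
For $n<\infty$ and $0\le r<d_n$, let $\kappa_n(r)$ be the least $k\ge0$ such that
\[
2^{\,d_n-r}\ \text{ divides }\ (d_n+1-r+k)!\,.
\]
Put $\kappa_n(r)=0$ for $r\ge d_n$, and $\kappa_\infty(r)=r$. For $1\le n\le\infty$ and $r\ge0$ define the $G$-space
\[
E_n(r)=\begin{cases}
K\bigl(\uZ,\R^{\kappa_n(r),\,2r-\kappa_n(r)}\bigr)&\text{if } r<d_n,\\[2pt]
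\Map\bigl(S^{2d_n},K(\uZ,\R^{r,r})\bigr)&\text{if } r\ge d_n,
\end{cases}
\]
where $S^{2d_n}$ carries the antipodal action.
\end{definition}

For $r<d_n$ we have $\kappa_n(r)\le r$, since $2^{d_n}$ divides $(d_n+1)!$. We also have $\kappa_n(r)\equiv r \pmod 2$, since the least $m$ with $2^c\mid m!$ is even and exceeds $c$ when $c\geq1$. In all cases the fixed points are
\begin{equation}\label{fixed}
E_n(r)^G\simeq\prod_{k=\kappa_n(r)}^{2r}K\bigl(H^{2r-k}(\R P^{2d_n};\Z(r)),\,k\bigr).
\end{equation}

\begin{theorem}\label{main}
Let $X$ be any real flag variety and let $0\le q\le\dim X$.
\begin{enumerate}
\item[(i)] There is a $G$-homotopy equivalence
\[
\cZ^q(X)\simeq\prod_{1\le n\le\infty}\ \prod_{i=0}^q E_n(q-i)^{a_{n,i}}.
\]
In particular, $\cZ^q_\R(X)$ is the corresponding product of the spaces \eqref{fixed}.
\item[(ii)] There is a homotopy equivalence
\[
\widetilde\cZ^q_\R(X)\simeq\prod_{1\le n\le\infty}\ \prod_{0\le q-i<d_n}K\bigl(\Z_2,\kappa_n(q-i)\bigr)^{a_{n,i}}.
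\]
\end{enumerate}
\end{theorem}

The proof is in Section \ref{pfmain}. Real projective spaces involve only $n=\infty$, and quaternionic ones only $n=2$; see Example \ref{exquat}.

\begin{note}
The splittings in Theorem \ref{main} depend on a choice of motivic decomposition, and we do not claim that they are canonical. The description in the next section involves no choices.
\end{note}

\section{The cycle map and the ring structure}

For a smooth projective real variety $X$ there is an equivariant cycle map
\[
\Phi\colon\cZ^q(X)\longrightarrow\Map\bigl(X(\C),K(\uZ,\R^{q,q})\bigr),
\]
defined through duality with algebraic cocycles \cite{HV1}. Passing from Bredon to Borel cohomology, we get homomorphisms
\[
\Phi_*\colon\pi_k\cZ^q_\R(X)\longrightarrow H_G^{2q-k}(X(\C);\Z(q)).
\]
For $q>\dim X$ we let $\cZ^q(X)$ denote the group of cocycles. The groups on the left then form a bigraded ring, the real morphic cohomology of \cite{FW}, and $\Phi_*$ is a ring homomorphism.

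Write $H^{p,q}$ for motivic cohomology with $\Z_2$ coefficients. Write $h^{p,q}(X)$ for a copy of $H^p_G(X(\C);\Z_2)$ placed in weight $q$. For a point, $H^{*,*}=\Z_2[\rho,\tau]$ with $\rho\in H^{1,1}$ and $\tau\in H^{0,1}$. In general $h^{*,*}=H^{*,*}[\tau^{-1}]$ by \cite{V3}. Voevodsky's Milnor operations \cite{V2} commute with large $2$-power powers of $\tau$, so they extend to operations
\[
Q_i\colon h^{p,q}(X)\longrightarrow h^{p+2^{i+1}-1,\,q+2^i-1}(X),\qquad i\ge0 .
\]
These come from the equivariant Steenrod algebra \cite{HK,HO}, and so depend only on the $G$-homotopy type of $X(\C)$.

\begin{theorem}\label{ring}
Let $X$ be any real flag variety, and let $q,k\ge0$. Then $\Phi_*$ is injective on $\pi_k\cZ^q_\R(X)$. Its image consists of the classes whose reduction $\bar x\in h^{2q-k,q}(X)$ satisfies
\begin{equation}\label{crit}
Q_{i_0}Q_{i_1}\cdots Q_{i_k}\,\bar x=0\qquad\text{for all } i_0,\dots,i_k\ge0 .
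\end{equation}
Moreover $\pi_0\cZ^q_\R(X)=\CH^q(X)$. Thus the ring $\bigoplus_{q,k}\pi_k\cZ^q_\R(X)$, and with it the Chow ring, is determined by the $G$-space $X(\C)$.
\end{theorem}

\begin{corollary}\label{ihc}
For a real flag variety $X$ without real points, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Phi$ is a $G$-homotopy equivalence for all $q$;
\item[(ii)] every class in every $H_G^{2q}(X(\C);\Z(q))$ is algebraic, that is, $X$ satisfies the real integral Hodge conjecture of \cite{BW};
\item[(iii)] $a_n=0$ for all $n\ge4$.
\end{enumerate}
\end{corollary}

Both statements are proved in Section \ref{pfring}.

\section{Motives of real flag varieties}

The \emph{level} $s(K)$ of a field $K\supset\R$ is the least number of squares with sum $-1$, or $\infty$ if there is none. We use the following classical facts of Pfister and Springer. A finite level is a power of $2$, and the level is unchanged by extensions of odd degree. The form $m\one$ is anisotropic exactly when $m\le s(K)$, and $2s(K)\one$ is hyperbolic. If $Y_n$ is the real quadric
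\[
x_0^2+\dots+x_{2^{n-1}}^2=0,
\]
of dimension $d_n$, then $\R(Y_n)$ has level $2^{n-1}$. Note that $Y_n(K)\ne\emptyset$ exactly when $s(K)<2^n$.

\begin{proposition}\label{index}
For every field $K\supset\R$, the simple roots of the anisotropic kernel of $H_K$ are the black vertices $\alpha$ with $2^{\nu(\alpha)}\le s(K)$.
\end{proposition}

\begin{proof}
The anisotropic kernel of $H_K$ is that of the real anisotropic kernel extended to $K$ \cite{Ti}. So we may assume that $H$ is compact and simple. Put $s=s(K)$.

\emph{Classical types.} Up to isogeny, $H$ is the group of the hermitian form $m\one$ over $D=\R$, $\C$ or $\HH$. Let $\delta=\dim_\R D$. If $s<\delta$, then $D_K$ and $H_K$ are split, as the table predicts. If $s=\infty$, the form stays anisotropic. Otherwise $D_K$ is a division algebra, and the hermitian form is governed by its trace form $\delta m\one$. Its anisotropic part therefore has rank equal to the distance from $m$ to $(2s/\delta)\Z$. So its Witt index is at least $i$ exactly when $[i,m-i]$ contains a multiple of $s/\delta$, that is, when
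\[
s<2\delta\cdot2^{v(i,m)} .
\]
The usual dictionary between Witt indices and Tits indices gives the first three rows of the table.

\emph{Type $G_2$.} The group is split or anisotropic according as the octonions, with norm $8\one$, are split or not.

\emph{The other types, when $s\le16$.} Let $J$ and $J'$ be the Albert algebras of hermitian $3\times3$ octonion matrices of signatures $(3,0)$ and $(2,1)$. Tits's construction, applied to $\R,\C,\HH,\mathbb O$ and $J$, gives the compact Lie algebras $F_4\subset E_6\subset E_7\subset E_8$. Applied to $J'$ it gives $F_{4(-20)}$, $E_{6(-14)}$, $E_{7(-5)}$ and the split $E_8$ \cite{Ja}. The trace forms of $J$ and $J'$ are $27\one$ and $11\one\perp16\langle-1\rangle$. These are isometric over $K$, so $J_K\cong J'_K$ \cite[Theorem 5.8.1]{SV}. The four noncompact forms have black vertices
\[
\{\alpha_1,\alpha_2,\alpha_3\},\qquad\{\alpha_3,\alpha_4,\alpha_5\},\qquad\{\alpha_2,\alpha_5,\alpha_7\},\qquad\emptyset,
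\]
with kernels $Spin(7)$, $SU(4)$, $SU(2)^3$ and $1$. The classical case now gives the values in the table.

\emph{The other types, when $s\ge32$.} We must show that $H_K$ is anisotropic. By the inclusions above it is enough to treat $E_8$. Its Rost invariant is trivial, because the group splits over a field of level $16$, where $(-1)^3\neq0$. Suppose that it is isotropic over $K$. Then its cocycle comes from a maximal Levi subgroup of the split group, and by Hilbert 90 from the derived subgroup of that Levi subgroup. This is split and simply connected. It has at most one factor not of type $A$, and that factor is of type $D_5$, $D_7$, $E_6$ or $E_7$, with Rost multiplier $1$. For these groups the Rost invariant has trivial kernel, by the Arason--Pfister theorem and \cite{Ga}. Hence $H_K$ is split. But Semenov proved that the compact $E_8$ splits over $K$ only if $32\one$ is hyperbolic over $K$ \cite[Section 8]{Se}. This contradicts $s\ge32$.
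\end{proof}

For $E_6$, compare the more general results of \cite{GP}.

We write $M(X)$ for the Chow motive of $X$ and $M\{i\}$ for Tate twists. The \emph{Rost motive} $R_n$ is a direct summand of $M(Y_n)$ with integer coefficients. It becomes $\Z\oplus\Z\{d_n\}$ over every field where $Y_n$ has a point \cite{Ro}. Mod $2$ it is indecomposable and is the upper motive of $Y_n$. In particular $R_1=M(\Spec\C)$. We put $Y_\infty=\Spec\R$ and $R_\infty=\Z$.

\begin{theorem}\label{motive}
For every real flag variety $X$ there is an isomorphism of Chow motives with integer coefficients
\[
M(X)\cong\bigoplus_{1\le n\le\infty}\ \bigoplus_i R_n\{i\}^{\oplus a_{n,i}} .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the summands mod $2$.} Since $H$ becomes inner over $\C$, Karpenko's theorem \cite[Theorem 1.1]{K1} applies. It says that $M(X)$ mod $2$ is a sum of twists of upper motives of flag varieties of $H$ and of $H_\C$, the latter viewed over $\R$. Those of $H_\C$ give $R_1$.

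Let $X'$ be a flag variety of $H$, of type $\Theta'$. It has a $K$-point exactly when $\Theta'$ contains the anisotropic roots of $H_K$. Let $n$ be the least value of $\nu$ on the black vertices outside $\Theta'$, or $\infty$ if there are none. By Proposition \ref{index}, $X'$ and $Y_n$ have points over the same fields. In particular each has a point over the function field of the other. Their upper motives are therefore isomorphic \cite[Corollary 2.15]{K2}. So $M(X)$ mod $2$ is a finite sum of motives $R_n\{i\}$. Let $b_n(t)$ be the generating polynomials of the multiplicities.

\emph{Step 2: the multiplicities.} Take $K$ of level $2^n$, where $0\le n\le\infty$. We count the Tate summands of $M(X_K)$ mod $2$, which is legitimate by the Krull--Schmidt theorem \cite{K2}. A variety whose motive has a Tate summand carries a $0$-cycle of odd degree \cite[Section 2]{DQ}. So $R_m$ contributes nothing for finite $m\le n$, and the count is
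\begin{equation}\label{count}
b_\infty(t)+\sum_{n<m<\infty}(1+t^{d_m})\,b_m(t).
\end{equation}

On the other hand, let $W'$ be the Weyl group of the anisotropic kernel of $H_K$. By \cite{CGM,Br}, $M(X_K)$ is a sum of motives $M(Z)\{\ell\}$, one for each Galois orbit of double cosets in $W'\backslash W/W_\Theta$. Here $\ell$ is the least length in the double coset. The variety $Z$ is a flag variety of the anisotropic kernel over the field of definition of the double coset, and it is a point exactly when the double coset is a single coset. If the orbit has two elements, all closed points of $Z$ have even degree. The same is true if $\dim Z>0$, because by Proposition \ref{index} the kernel stays anisotropic over extensions of odd degree. So the Tate summands correspond to the Galois-fixed cosets which are fixed by $W'$. By Proposition \ref{index} they are counted by $T_n(t)$. Equating $T_n$ with \eqref{count} gives $b_n=a_n$.

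\emph{Step 3: integer coefficients.} We use a lifting argument of a familiar kind; compare \cite[Section 2]{PSZ}. Let $N$ be the right-hand side of the theorem. Lift mutually inverse isomorphisms mod $2$ to integral morphisms $f\colon N\to M(X)$ and $g\colon M(X)\to N$.

Over $\C$ both motives are sums of Tate motives, so morphisms between them are graded maps of Chow groups. In each degree these groups are permutation $G$-lattices; for $X$ use the Schubert basis. They are isomorphic mod $2$, so both can be identified with one graded lattice $L$, where $L_i=\Z^{r_i}\oplus\Z[G]^{r_i'}$. Let $\mathcal E$ be the ring of graded endomorphisms of $L$. Since $\mathcal E$ is the sum of $\prod M_{r_i}(\Z)$ and a free $\Z[G]$-module,
\[
\mathcal E^G/(1+\sigma)\mathcal E=\prod_i M_{r_i}(\Z_2).
\]
The class of an element of $\mathcal E^G$ in this ring is its action on $\widehat H^0(G;L/2)$. Hence the classes of $f_\C$ and $g_\C$ are mutually inverse. The map $GL_r(\Z)\to GL_r(\Z_2)$ is onto, so the class of $f_\C$ lifts to a unit $u\in\mathcal E^G$. Elements of $(1+\sigma)\mathcal E$ are defined over $\R$ by transfer. We may therefore alter $f$ and $g$ so that $f_\C=u$ and $g_\C=u^{-1}$.

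Let $e$ be $1-fg$ or $1-gf$. Then $e_\C=0$, so $2e=0$. Rost nilpotence holds for $X$ \cite[Theorem 8.2]{CGM}, and $N\cong M(X)$ mod $2$. Hence $e^j=2e'$ for some $j$ and $e'$, and $e^{j+1}=0$. So $f$ is an isomorphism.
\end{proof}

\section{Milnor operations and Rost motives}

For a smooth variety $U$, the group $H^{p,q}(U)$ vanishes if $p>2q$ or $p>q+\dim U$. For varieties and for smooth simplicial schemes, the map to \'etale cohomology is bijective on $H^{p,q}$ when $p\le q$ \cite{V3}. The $Q_i$ generate an exterior algebra, and each lowers $2q-p$ by one and raises $p-q$ by $2^i$. They commute with Chow correspondences and Tate twists \cite[Section 3.2]{Vi}, so they act on the cohomology of Chow motives.

On a point one has the well-known formula
\begin{equation}\label{Q}
Q_i(\rho^a\tau^b)=\binom{b}{2^i}\rho^{\,a+2^{i+1}-1}\tau^{\,b-2^i}\qquad(b\in\Z).
\end{equation}
Indeed, modulo the generators $\xi_j$ of the dual Steenrod algebra, the coaction fixes $\rho$ and sends $\tau$ to $\tau+\rho\tau_0$, and the relations become $\tau_j^2=\rho\tau_{j+1}$ \cite[Section 12]{V2}. The coefficient of $\tau_i$ is \eqref{Q}. Thus $Q_i$ is nonzero on $\rho^a\tau^b$ exactly when the $i$th $2$-adic digit of $b$ is $1$, and it changes that digit to $0$.

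Fix $2\le n<\infty$, put $d=d_n$, and let $\cX$ be the \v Cech simplicial scheme of $Y_n$. We quote three facts from \cite[Sections 3, 4 and 7]{V3}, valid over any field $K\supset\R$.
\begin{enumerate}
\item[(V1)] There is a class $\gamma\in H^{2d+1,d}(\cX)$ and an exact sequence
\[
\cdots\to H^{p-2d-1,\,q-d}(\cX)\xrightarrow{\ \gamma\ }H^{p,q}(\cX)\to H^{p,q}(R_n)\to\cdots .
\]
\item[(V2)] The map $\cX\to\Spec K$ is an isomorphism on \'etale cohomology. Hence the reduced motivic cohomology of its cone is, up to a shift, $V=\bigoplus_{p>q}H^{p,q}(\cX)$.
\item[(V3)] The operations $Q_0,\dots,Q_{n-2}$ act on $V$ with zero homology.
\end{enumerate}
Grade $V$ by $p-q$, which we call the \emph{height}. The $Q_i$ have distinct heights and $V$ is bounded below. So by (V3) and the theorem of Adams and Margolis \cite{AM}, $V$ is free over the exterior algebra on $Q_0,\dots,Q_{n-2}$. The product of these operations has height $d$. Hence:
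\begin{equation}\label{socle}
\text{a nonzero element of $V$ killed by $Q_0,\dots,Q_{n-2}$ has height at least $d+1$.}
\end{equation}

Part (i) of the next proposition, and a set of generators for the image, are in \cite{Ya}. We work over $\R$ and put $\rho^\infty=0$.

\begin{proposition}\label{rost}
Let $1\le n\le\infty$.
\begin{enumerate}
\item[(i)] $H^{*,*}(R_n)$ injects into $h^{*,*}(R_n)=\Z_2[\rho,\tau^{\pm1}]/(\rho^{2d_n+1})$.
\item[(ii)] Let $0\le p\le2d_n$ and $k=2q-p\ge0$. For $x=\rho^p\tau^{q-p}$ the following are equivalent:
\begin{enumerate}
\item[(a)] $x\in H^{p,q}(R_n)$;
\item[(b)] every product of $k+1$ Milnor operations kills $x$;
\item[(c)] $k\ge\kappa_n(q)$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
In all cases (a) implies (b), because such a product lands where $p>2q$. For $n=1$ we have $H^{*,*}=\Z_2[\tau]$ and there is nothing more to prove. For $n=\infty$, both (a) and (c) say that $p\le q$. If $p>q$, then $q-p$ has infinitely many $2$-adic digits equal to $1$, and (b) fails by \eqref{Q}. From now on $2\le n<\infty$.

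(i) The \'etale cohomology of $R_n$ is bounded, since $G$ acts freely on $Y_n(\C)$. So the \'etale class of $\gamma$ is nonzero, and hence equal to $\rho^{2d+1}\tau^{-d-1}$. This gives $h^{*,*}(R_n)$.

We claim that $H^{*,*}(\cX)$ injects into $\Z_2[\rho,\tau^{\pm1}]$. The kernel is the $\tau$-power torsion, which lies in $V$ and is stable under the $Q_i$. Suppose it has a nonzero homogeneous element, and take one of least height $e$. Apply as many of $Q_0,\dots,Q_{n-2}$ as possible without reaching zero. By \eqref{socle} we get a nonzero element $z$ of the kernel with height between $d+1$ and $e+d$. Since $\dim Y_n=d$, the class $z$ vanishes on $R_n$. So $z=\gamma y$ by (V1). Then $y$ is a nonzero element of the kernel of height at most $e-1$, a contradiction.

It follows that $\gamma$ is not a zero divisor and $H^{*,*}(R_n)=H^{*,*}(\cX)/\gamma$. This proves (i) for $p\le2d$. For $p>2d$ we show that $H^{p,q}(R_n)=0$. This is clear if $p>q+d$. Otherwise $0\le p-2d-1\le q-d$, so the source of $\gamma$ in (V1) is nonzero, and its target has dimension at most one.

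(ii) Put $m=d+1-q+k=2^{n-1}+q-p$. Then $m\ge1$; write $m=\sum_{i\in J}2^i$. By Legendre's formula the exponent of $2$ in $m!$ is $m-|J|$. So (c) is equivalent to
\begin{equation}\label{digits}
|J|\le k+1 .
\end{equation}
(For $q\ge d$ both hold, as $m\le k+1$.) If $p\le q$, then (a) holds, and so does (c) since $k\geq q$. Assume $p>q$. Then $J\subset\{0,\dots,n-2\}$; let $I$ be its complement. We write $Q_I$ and $Q_J$ for the corresponding products of operations.

The first $n-1$ digits of $q-p$ are those of $m$. So \eqref{Q} gives
\[
Q_Jx=\rho^{\,2d+2+k-|J|}\,\tau^{-2^{n-1}} .
\]
If \eqref{digits} fails, this is nonzero, and (b) fails.

Finally, $\rho^n$ vanishes at the generic point of $Y_n$. Hence $\mu=\rho^n\tau^{-1}$ lies in $H^{n,n-1}(R_n)$, by the exact sequence $H^{n,n-1}(Y_n)\to H^{n,n}(Y_n)\to H^{n,n}(\R(Y_n))$ which follows from \cite{V3}. As $\sum_{i\in I}2^i=p-q-1$, formula \eqref{Q} gives
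\[
Q_I\mu=\rho^{\,p-(k+1-|J|)}\,\tau^{\,q-p}.
\]
If \eqref{digits} holds, then $x=\rho^{\,k+1-|J|}Q_I\mu$, which proves (a).
\end{proof}

Tate twists preserve $k=2q-p$. So Theorem \ref{motive} gives the following.

\begin{corollary}\label{modtwo}
For a real flag variety $X$ and $k\ge0$, the map $H^{2q-k,q}(X)\to h^{2q-k,q}(X)$ is injective, and its image is defined by \eqref{crit}.
\end{corollary}

The next lemma is needed only in the last section.

\begin{lemma}\label{low}
For every smooth real variety $U$ and $q\le n-2$, the pull-back $H^{p,q}(U)\to H^{p,q}(U\times Y_n)$ is injective.
\end{lemma}

\begin{proof}
We show that $H^{p,q}(U)\to H^{p,q}(M(U)\otimes R_n)$ is bijective. By the coniveau spectral sequence it is enough to treat the spectrum of a field $K\supset\R$. In weights below $d$, the cohomology of $R_n$ is that of $\cX$ by (V1). So we must show that $V$ vanishes in weights $\le n-2$. If not, $V$ has a free generator $g$ of bidegree $(p,q)$ with $p>q$ and $q\le n-2$. Then $Q_0\cdots Q_{n-2}\,g$ is nonzero. Its bidegree $(p',q')$ satisfies $q'=q+d-n+1<d$ and $2q'-p'=2q-p-n+1<0$. But $H^{p',q'}(R_n)=0$ in this range.
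\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

Let $\mathbf D$ be the derived category of cohomological Mackey functors for $G$, that is, of $\uZ$-modules. A simplicial or topological abelian group with $G$-action defines an object of $\mathbf D$, and this object determines its weak $G$-homotopy type. Cycle groups have the homotopy type of $G$-CW complexes \cite[Appendix B]{HV1}, so it is enough to work in $\mathbf D$.

An object $A$ has an underlying complex $A^e$ of $\Z[G]$-modules and a complex $A^G$ of fixed points. They are related by maps $\res$ and $\tr$ with $\tr\circ\res=2$. The functor $A\mapsto A^e$ has a right adjoint. We write $A\to A^h$ for the unit, so that $(A^h)^G=A^{hG}$. If $C^e\simeq0$, then $2$ kills $\pi_*C^G$. Hence:
\begin{equation}\label{kill}
\text{if $C^e\simeq0$ and $\pi_k(C^G;\Z_2)=0$, then $\pi_kC^G=0$.}
\end{equation}

\medskip\noindent\textbf{Cycle groups as functors of motives.}
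For a smooth real variety $U$, let $\bZ^q(U)\in\mathbf D$ be the semi-topological complex
\[
\bZ^q(U)=z_{\mathrm{equi}}(\A^q,0)\bigl(U_\C\times\Delta^\bullet\times\Delta^\bullet_{\mathrm{top}}\bigr)
\]
of \cite{FW,HV2}. Here evaluation on $\Delta^j_{\mathrm{top}}$ means the colimit of the values on real varieties $P$, taken over continuous maps $\Delta^j_{\mathrm{top}}\to P(\R)$. We use the following results.
\begin{enumerate}
\item[(F1)] If $U$ is projective, then $\bZ^q(U)\simeq\cZ^q(U)$ in $\mathbf D$ \cite[Section 4]{HV1}. Also $\bZ^q(\Spec\R)=K(\uZ,\R^{q,q})$ \cite{dS}.
\item[(F2)] The natural map $H^{2q-k,q}(U)\to\pi_k(\bZ^q(U)^G;\Z_2)$ is bijective. It identifies $\Phi_*$ mod $2$ with the map to $h^{2q-k,q}(U)$ \cite[Section 5]{HV1}.
\item[(F3)] If $U$ is projective and $U_\C$ is cellular, then $\Phi$ is a nonequivariant homotopy equivalence \cite{Li}.
\item[(F4)] A natural equivalence or fibre sequence of functors of $P$ which holds for smooth $P$ persists after evaluation on $\Delta^\bullet_{\mathrm{top}}$ \cite[Section 2.2]{HV2}.
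\end{enumerate}

The complex $\bZ^q(U)$ is contravariant for finite correspondences in $U$. For smooth $P$, the complex $z_{\mathrm{equi}}(\A^q,0)(U\times P\times\Delta^\bullet)$ computes the motivic cohomology of $U\times P$. So by (F4), applied to fixed points and to underlying complexes, $\bZ^q$ is homotopy invariant and satisfies Mayer--Vietoris. It therefore extends to Voevodsky's effective geometric motives, and in particular to effective Chow motives \cite[Section 2.1]{V1}.

External product with the diagonal of $\PP^1\times\A^1$ commutes with finite correspondences. By the projective bundle formula and (F4), it gives
\[
\bZ^q(M\{1\})\simeq\bZ^{q-1}(M),
\]
where $\bZ^{-1}=0$. The isomorphism in (F2) also commutes with correspondences, so it holds for Chow motives. In view of Theorem \ref{motive}, part (i) of Theorem \ref{main} now follows from the next statement.

\begin{proposition}\label{factor}
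$\bZ^r(R_n)\simeq E_n(r)$ in $\mathbf D$ for all $n$ and $r\geq0$.
\end{proposition}

\begin{proof}
For $n=\infty$ this is (F1). For $n=1$ both sides are coinduced from $K(\Z,2r)$. Let $2\le n<\infty$, and put $A=\bZ^r(R_n)$, $d=d_n$ and $\kappa=\kappa_n(r)$.

For $Y_n$, the map $\Phi_*$ factors through the homotopy fixed points, and it is injective mod $2$ by Corollary \ref{modtwo}. Since $A$ is a retract of $\bZ^r(Y_n)$, the map
\begin{equation}\label{inj}
\pi_k(A^G;\Z_2)\longrightarrow\pi_k(A^{hG};\Z_2)
\end{equation}
is injective. By (F2) and Proposition \ref{rost}, its source is $\Z_2$ if $k\ge\kappa$ and $0\le2r-k\le2d$, and is zero otherwise. By (F3), the homology of $A^e$ consists of $\Z(r)$ in degree $2r$ and, if $r\ge d$, of $\Z(r-d)$ in degree $2r-2d$.

\emph{Case $r\ge d$.} The complex $A^e$ is classified by an element of $H^{2d+1}(G;\Z(d))=\Z_2$. It is a retract of a shift of the twisted cochain complex of the finite free $G$-complex $Y_n(\C)$. So it is perfect over $\Z[G]$, and the element is nonzero. The same description applies to $E_n(r)^e$. Since $G$ acts freely on $S^{2d}$, we conclude that $A^h\simeq E_n(r)$. The target of \eqref{inj} is then $H^{2r-k}(\R P^{2d};\Z_2)$, so \eqref{inj} is bijective for all $k$. By \eqref{kill}, $A\simeq A^h$.

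\emph{Case $r<d$.} Now the target of \eqref{inj} is $H^{2r-k}(G;\Z_2)$, so \eqref{inj} is bijective for $k\ge\kappa$. Let $C$ be the cofibre of $A\to A^h$. Then $\pi_\kappa C^G=0$ by \eqref{kill}.

Put $B=E_n(r)=\uZ\wedge S^{\kappa,2r-\kappa}$. Since $\kappa\equiv r\pmod2$, we have $B^e\simeq A^e$, and this gives a map $B\to A^h$. The sphere $S^{\kappa,2r-\kappa}$ is obtained from $S^{\kappa,0}$ by attaching free cells. So $[B,C]=\pi_\kappa C^G=0$, and the map lifts to $B\to A$. The lift is an equivalence on underlying complexes. The groups $\pi_k(B^G;\Z_2)$ are $\Z_2$ for $\kappa\le k\le2r$ and zero otherwise, and they inject into $\pi_k(B^{hG};\Z_2)$. Hence $B^G\to A^G$ is an isomorphism on mod $2$ homotopy. By \eqref{kill}, $B\simeq A$.
\end{proof}

\medskip\noindent\textbf{Reduced cycles.}
For $A\in\mathbf D$, let $\widetilde A$ be the total complex of
\[
A^G\xrightarrow{\ \res\ }A^e\xrightarrow{\ 1-\sigma\ }A^e\xrightarrow{\ \tr\ }A^G,
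\]
with the last term in degree $0$. This is an exact functor on $\mathbf D$. It sends $\uZ$ to $\Z_2$ and $\uZ\wedge G_+$ to zero. So it sends $E_n(r)$ to $K(\Z_2,\kappa_n(r))$ if $r<d_n$. It sends $E_n(r)$ to zero if $r\ge d_n$, since $E_n(r)$ is then built from finitely many free cells.

The group $\cZ^q(X)$ is free on a $G$-set, so the sequence
\[
0\to\cZ^q_\R(X)\to\cZ^q(X)\xrightarrow{1-\sigma}\cZ^q(X)\xrightarrow{1+\sigma}\cZ^q_\R(X)\to\widetilde\cZ^q_\R(X)\to0
\]
is exact. The three short exact sequences into which it breaks are homotopy fibre sequences \cite[Proposition 4.3]{Te}. Hence $\widetilde A\simeq\widetilde\cZ^q_\R(X)$ for $A=\cZ^q(X)$, and part (ii) of Theorem \ref{main} follows from part (i). \qed

\section{Proof of Theorem \ref{ring}}\label{pfring}

By (F3), $\Phi$ identifies $\pi_k\cZ^q(X)$ with the torsion-free group $H^{2q-k}(X(\C);\Z)$. By (F2) and Corollary \ref{modtwo}, $\Phi_*$ is injective on mod $2$ homotopy, with image defined by \eqref{crit}.

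Let $y\in\pi_k\cZ^q_\R(X)$ satisfy $\Phi_*y=0$. Then $\res y=0$. Also $y$ vanishes mod $2$, say $y=2y'$. By torsion-freeness $\res y'=0$, and so $y=\tr\res y'=0$. This proves injectivity. The same argument shows that $\CH^q(X)$ injects into $H_G^{2q}(X(\C);\Z(q))$. So the surjection $\CH^q(X)\to\pi_0\cZ^q_\R(X)$ is bijective.

Every class in the image of $\Phi_*$ satisfies \eqref{crit}. Conversely, let $x$ satisfy \eqref{crit}. Then $\bar x=\Phi_*\bar y$ for a mod $2$ homotopy class $\bar y$. The Bockstein of $\bar y$ maps to that of $\bar x$, which is zero. By injectivity $\bar y$ lifts to an integral class $y$, and $x-\Phi_*y=2x'$ for some $x'$. Choose $w\in\pi_k\cZ^q(X)$ with $\Phi(w)=\res x'$. Then $x=\Phi_*(y+\tr w)$. \qed

\begin{proof}[Proof of Corollary \ref{ihc}]
Since $G$ acts freely on $X(\C)$, we have $a_\infty=0$, and Bredon and Borel cohomology agree. By (F3), $\Phi_*$ is the map $\pi_k\cZ^q(X)^G\to\pi_k\cZ^q(X)^{hG}$ for $k\ge0$. It is injective, so (i) says that it is onto for all $k\geq0$, and (ii) says that it is onto for $k=0$.

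On the factor $E_n(r)$, the cokernel is nonzero exactly when $0\le k<\kappa_n(r)$ and $k\equiv r\pmod 2$. For $n\le3$ we have $\kappa_n(r)\le1$, and this never happens. For $n\ge4$ we have $\kappa_n(2)=2$, and it happens for $r=2$ and $k=0$.
\end{proof}

\section{Examples}

\begin{example}[Quaternionic Grassmannians]\label{exquat}
Let $X(\C)$ be the Grassmannian of complex $j$-planes in $\HH^m$, with the quaternionic involution. The black vertices are $\alpha_1,\alpha_3,\dots,\alpha_{2m-1}$, each with $\nu=2$, and $*$ is trivial. In terms of Gaussian binomial coefficients,
\[
a_\infty=\binom{m}{j/2}_{t^4},\qquad a_2=\frac1{1+t}\left(\binom{2m}{j}_t-a_\infty\right),
\]
where $a_\infty=0$ for odd $j$. All other $a_n$ vanish.

For $j=1$ we get $a_2=1+t^2+\dots+t^{2m-2}$. Here $E_2(0)=\Z$, and $E_2(r)=\Map(\PP_\C(\HH),K(\uZ,\R^{r,r}))$ for $r\ge1$, as in \cite{dSL1}. For $r\ge1$, formula \eqref{fixed} reads
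\[
E_2(r)^G\simeq\begin{cases}K(\Z,2r)\times K(\Z_2,2r-2)&\text{if $r$ is even},\\
K(\Z,2r-2)\times K(\Z_2,2r-1)&\text{if $r$ is odd}.\end{cases}
\]
The reduced group is $\Z_2$ for even $q$ and is contractible for odd $q$. This recovers the homotopy types in \cite[Theorem 2.3]{LLM2}.
\end{example}

\begin{example}[The compact $F_4$]
Let $\Theta=\{\alpha_1,\alpha_2,\alpha_3\}$, so that $\dim X=15$. Then
\[
T_0=T_1=T_2=(1+t^4)(1+t+\dots+t^{11}),\qquad T_3=T_4=1+t^{15},\qquad T_5=0 .
\]
So $a_5=1$ and $a_3=t+t^2+\dots+t^{11}$, in agreement with \cite{Ma}. In codimension three,
\[
\cZ^3(X)\simeq K(\uZ,\R^{3,3})\times K(\uZ,\R^{0,4})\times K(\uZ,\R^{1,1})\times\Z .
\]
For a real projective space the second factor would be $K(\uZ,\R^{2,2})$.
\end{example}

\begin{example}[The compact $E_8$]
For each of the $255$ flag varieties of positive dimension, the only nonzero multiplicity is $a_5=T_0/(1+t^{15})$. The values of $\kappa_5(r)$ for $r=0,\dots,14$ are
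\[
0,\ 1,\ 2,\ 3,\ 2,\ 1,\ 2,\ 1,\ 0,\ 1,\ 2,\ 1,\ 0,\ 1,\ 0 .
\]
By Corollary \ref{ihc}, the real integral Hodge conjecture fails for all of them.
\end{example}

\section{Real forms of cellular varieties}

The nonequivariant input (F3) holds whenever $X_\C$ is cellular. Nevertheless Theorem \ref{ring} does not extend to that class, even with Bredon cohomology as the target.

\begin{theorem}\label{counter}
There is a smooth projective real variety $X$ of dimension $21$, with $X_\C$ cellular and $X(\R)=\emptyset$, such that $\Phi_*$ is not injective on $\pi_0\cZ^3_\R(X)$.
\end{theorem}

\begin{proof}
Let $S\to\PP^1$ be the smooth conic bundle surface with affine equation $x^2+y^2=t^3-t$ and degenerate fibres over $-1,0,1,\infty$. Over $\C$ it is a ruled surface blown up at four points in distinct fibres, so it is cellular. For $e=0,-1$, let $L_e$ be the line $\{t=e,\ x=iy\}$, and put $D=L_0-L_{-1}$. On $U=S\times S\times S$ consider the cycles
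\[
z=D\times D\times D\qquad\text{and}\qquad\xi=z+\sigma z .
\]

\emph{The Borel class of $\xi$ vanishes.} The divisor $D+\sigma D$ is that of $t/(t+1)$. So $D$ gives an invariant class in the untwisted group $H^2(S(\C);\Z)$. This class lifts to $H^2_G(S(\C);\Z)$, because $H^1(S(\C);\Z)=0$ and $H^3(G;\Z)=0$. Hence the class of $z$ lifts to some $\tilde z\in H_G^6(U(\C);\Z)$. By the projection formula $\Phi_*\xi=\tilde z\cdot\tr(1)$, and $\tr(1)$ lies in $H^0(G;\Z(3))=0$.

\emph{The cycle $\xi$ is nonzero in $\CH^3(U)/2$.} The points of $S(\C)$ with $0\le t\le1$ and $x,y\in i\R$ form an invariant sphere $\Sigma\cong S^{0,2}$. It meets $L_0$ transversally in one point and misses $L_{-1}$. So $z$ restricts to a generator of $H^6(\Sigma\times\Sigma\times\Sigma;\Z)$. The top cell $S^{0,6}$ of this product splits off stably and equivariantly. In Bredon cohomology of degree $\R^{3,3}$ it contributes the summand
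\[
\widetilde H^{\R^{3,3}}(S^{0,6};\uZ)=\widetilde H^3(S^{0,3}/G;\Z)=\Z_2,
\]
which is generated by the transfer of the top class. So the Bredon class of $\xi$ is not divisible by $2$.

Now let $X=U\times Y_5$. By Lemma \ref{low}, the pull-back of $\xi$ is nonzero in $\CH^3(X)/2$, and this group is $\pi_0\cZ^3_\R(X)/2$ by (F2). The Borel class of the pull-back is zero. Since $G$ acts freely on $X(\C)$, so is its Bredon class.
\end{proof}

\end{document}
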